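\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\Oh{\mathcal{O}}
\newcommand\SA{\mathsf{sa}}
\newcommand\ISA{\mathsf{isa}}
\newcommand\LCP{\mathsf{lcp}}
\newcommand\PLCP{\mathsf{plcp}}
\newcommand\BWT{\mathsf{bwt}}
\newcommand\sd{\mathsf{sd}}
\newcommand\nd{\mathsf{nd}}
\newcommand\pos{\mathsf{pos}}
\newcommand\gap{\mathsf{gap}}
\newcommand\up{\mathsf{top}}
\newcommand\down{\mathsf{bot}}

\title{Weighted Ancestors in Suffix Trees in a Linear Number of Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted ancestor query in the suffix tree of a string of length $n$ asks where a given substring ends in the tree. Gawrychowski, Lewenstein, and Nicholson (ESA 2014) answered such queries in constant time using $\Oh(n)$ machine words. Belazzougui, Kosolobov, Puglisi, and Raman (CPM 2021) achieved the same bounds with a linear construction algorithm, and asked whether $\Oh(n)$ or $\Oh(n\log\sigma)$ additional bits suffice in compact suffix trees, where $\sigma$ is the alphabet size. We show that $\Oh(n)$ bits suffice for every alphabet, with constant query time and deterministic linear construction time. Our data structure never reads the string or its suffix array: it needs only the position and the lexicographical rank of the suffix at which the query starts. We also show that $\Omega(n)$ bits are necessary even if a query may read a constant number of entries of the string, the suffix array, and related arrays. More generally, with $r$ such reads the optimal space is $n/2^{\Theta(r)}$ bits.
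\end{abstract}

\section{Introduction}
\label{sec:intro}

Many algorithms on the suffix tree of a string $s$ need the \emph{locus} of a substring $s[p..p{+}\ell{-}1]$: the highest node whose string has this substring as a prefix. The locus identifies all occurrences of the substring, and a survey of its uses can be found in~\cite[Sect.~1]{GLN}. Gawrychowski et al.~\cite{GLN} showed that loci can be found in constant time with $\Oh(n)$ words of space, where $n=|s|$, and Belazzougui et al.~\cite{BKPR} gave a different data structure with the same bounds that can be built in $\Oh(n)$ time. Both take $\Oh(n\log n)$ bits. In contrast, a compact suffix tree~\cite{Sadakane} adds only $\Oh(n)$ bits to a compressed suffix array. It was asked in~\cite[Sect.~6]{BKPR} whether loci can be supported with $\Oh(n)$ or $\Oh(n\log\sigma)$ additional bits, where $\sigma$ is the alphabet size. We obtain the smaller of these two bounds. Below, $\ISA[p]$ is the lexicographical rank of the suffix starting at $p$.

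\begin{theorem}\label{thm:main}
Given the suffix tree of a string $s$ of length $n$, one can construct in $\Oh(n)$ deterministic time a data structure of $\Oh(n)$ bits that, given $p$, $\ISA[p]$, and $\ell\in[1..n{-}p]$, returns in $\Oh(1)$ time the locus of $s[p..p{+}\ell{-}1]$ (its preorder number and its range of leaves) and the string depth of the locus. The queries access nothing outside this data structure.
\end{theorem}

Finding a locus is a special case of the \emph{weighted ancestor problem}~\cite{ALLS,FM,KL}, which asks for the highest ancestor of a given node whose weight is at least a given threshold. In general trees with weights from $[0..n]$, the optimal query time in near-linear space is $\Theta(\log\log n)$ (see~\cite{PT1} and~\cite[Appendix~A]{GLN}). Faster queries are known for weights bounded by subtree sizes~\cite{BNP} and for thresholds close to the weight of the node~\cite{NO}, again with $\Oh(n)$ words. In compact suffix trees, sampling gives a solution with $o(n)$ additional bits that spends $\Oh(\log\log n)$ suffix array accesses per query (see~\cite[Appendix~D.2]{Bel}), and the $\Oh(n\log\sigma)$-bit suffix tree of Kempa and Kociumaka~\cite{KK23} answers the queries in $\Oh(\log^\epsilon n)$ time.

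By Theorem~\ref{thm:main}, any representation of the suffix array can locate a substring using $\Oh(n)$ additional bits, \emph{one} access to $\ISA$, and $\Oh(1)$ further time. (If the query names a node instead of a position, one access to the suffix array gives the position of a leaf below it.) For instance, the theorem can be combined with the constant-time $\Oh(n\log\sigma)$-bit representation of $\ISA$ from~\cite{KK26}. Since the additional space does not depend on $\sigma$, it also fits within smaller indexes, such as those of Thankachan~\cite{Tha}, which take $n\log\sigma+o(n\log\sigma)+\Oh(n)$ bits.

The theorem needs both $p$ and $\ISA[p]$. Consider $s=x\#x\$$, where $x$ is a permutation of distinct letters. Queries by position alone reveal $\ISA$, and queries by rank alone reveal the distance from each letter to the end of $x$. Either determines $x$ and so requires $\Omega(n\log n)$ bits.

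One might still hope for $o(n)$ bits if a query could consult the underlying suffix tree a few more times. To address this, consider a deterministic algorithm that receives $p$, $\ISA[p]$, and $\ell$, and has free access to the shape of the suffix tree and to a bit string, the \emph{index}. It can also make \emph{probes}. A probe returns one letter of $s$; or one entry of the suffix array, its inverse, the LCP array, the permuted LCP array, or the Burrows--Wheeler transform; or the string depth or suffix link of one node.

\begin{theorem}\label{thm:tradeoff}
\textup{(a)} For any $t\in[2..n]$, one can construct in $\Oh(n)$ time an index of $\Oh(n/t+\log n)$ bits that finds loci in $\Oh(\log t)$ time with $\Oh(\log t)$ probes, all for string depths.

\textup{(b)} For any integer $r\ge0$, an index that finds loci with at most $r$ probes must have at least $\lfloor (n-1)/(28\cdot 9^r)\rfloor-1$ bits for some string of length $n$ over an alphabet of size at most~$n$.
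\end{theorem}

Thus, for $0\le r\le\frac14\log n$, the optimal index size lies between $\Omega(n/9^r)$ and $\Oh(n/2^{\epsilon r})$ for a constant $\epsilon>0$. In particular, it is $\Theta(n)$ for every constant $r$.

Our starting point is the observation of~\cite{GLN} that the string depths of the ancestors of consecutive suffixes, suitably shifted, form nested sets. We use neither the periodicity arguments of~\cite{GLN} nor the irreducible LCP values of~\cite{BKPR}. Instead, we divide the description of a path between the tree and the string. Where the string depths on the path are dense, their differences are small and the nodes can store them. Where they are sparse, each of them is among the first few positions of its neighbourhood to enter the nested sets, and such positions are rare enough to be stored along the string. Applied to groups of $m$ nodes, this costs $\Oh((n/m)\log 2m)$ bits, which sums to $\Oh(n)$ over all powers of two $m$.

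Section~\ref{sec:prelim} restates the problem as counting in nested sets. Section~\ref{sec:paths} reduces a query to a path with polylogarithmically many nodes, and Section~\ref{sec:ranges} reduces it further to a range of $o(\log n)$ positions. Section~\ref{sec:tiny} handles such ranges and completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:tradeoff} is proved in Section~\ref{sec:tradeoff}, and Section~\ref{sec:conclusion} lists open problems.

\section{Basic Data Structures}
\label{sec:prelim}

Let $s=s[0..n{-}1]$ end with a unique smallest letter $\$$, and let $T$ be its suffix tree, with children in lexicographical order. It has at most $2n$ nodes. For a node $v$, its \emph{string depth} $\sd(v)$ is the length of the string spelled from the root to $v$, and its \emph{depth} $\nd(v)$ is the number of its proper ancestors. We write $[a..b)$ for $[a..b{-}1]$. A \emph{$Z$-block} is a range $[iZ..(i{+}1)Z)$. We work in the word-RAM with $\Theta(\log n)$-bit words, take logarithms to base two, and assume that $n$ exceeds a suitable constant. We use three standard tools.

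\begin{lemma}[see \cite{NS}]\label{lem:shape}
The balanced parenthesis sequence of $T$, with $o(n)$ additional bits built in $\Oh(n)$ time, gives in $\Oh(1)$ time the $i$th leaf and, for any node, its depth, preorder number, opening parenthesis, range of leaves, and ancestor of a given depth.
\end{lemma}

\begin{lemma}[see \cite{RRR}]\label{lem:bits}
A bit array of length $N$ with $\mu\ge1$ ones can be converted in $\Oh(N)$ time into a structure of $\Oh(\mu\log(2N/\mu)+N\log\log N/\log N)$ bits with $\Oh(1)$-time rank and select.
\end{lemma}

\begin{lemma}[see \cite{FW,PT2}]\label{lem:fusion}
For a set of $\log^{\Oh(1)}n$ word-sized integers, one can build in linear time and space a \emph{fusion tree} that counts the elements below a given number in $\Oh(1)$ time.
\end{lemma}

We call the structure of Lemma~\ref{lem:shape} the \emph{shape} of $T$. We also use lookup tables: a function of $o(\log n)$ bits that is computable in $n^{o(1)}$ time can be tabulated in $n^{o(1)}$ time and space. The construction algorithms, unlike the queries, have access to all string depths.

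\subparagraph{Nested sets.}
Let $D_p$ be the depth of the leaf of $s[p..n{-}1]$, and let
\[
A_p=[0..p)\cup\{p+\sd(u)\colon u\text{ is a proper ancestor of this leaf}\}.
\]
For example, $s=mississippi\$$ has $A_1=\{0,1,2,5\}$ and $A_2=\{0,1,2,3,5\}$. Apart from the construction algorithm, the next lemma restates the observation from~\cite[Sect.~3]{GLN}.

\begin{lemma}\label{lem:nested}
One can compute in $\Oh(n)$ time a permutation $\pi$ of $[0..n)$ such that $A_p=\{j\colon\pi(j)<p+D_p\}$ for all $p$.
\end{lemma}
\begin{proof}
Call a string \emph{branching} if it is followed in $s$ by two distinct letters. These are exactly the strings of the internal nodes of $T$, and every suffix of a branching string is branching. For $j\in[0..n)$, let $g(j)$ be the smallest $p\le j$ such that $s[p..j{-}1]$ is branching. Then $j\in A_p$ iff $g(j)\le p$. As $|A_p|=p+D_p$, we can take for $\pi(j)$ the rank of $j$ in the order of the values $g(j)$, with ties broken arbitrarily.

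To compute $g$, rename the letters to integers from $[0..n)$ using the children of the root. Sort the prefixes $s[0..j{-}1]$ by their reversals and compute the longest common suffixes of neighbours in $\Oh(n)$ time~\cite{KSB,Kasai}. Label the prefix $s[0..j{-}1]$ with $s[j]$. Then $j-g(j)$ is the maximum length of a common suffix of this prefix and a prefix with a different label. The maximum is attained at the nearest such prefix on one of the two sides, so two scans with running minima find all values.
\end{proof}

Put $\pi(j)=j$ for $j\ge n$. The $c$ \emph{earliest} positions of a set are those with the $c$ smallest values of $\pi$. Fix a query position $p$, and write $D=D_p$. From now on ``ancestor'' means an ancestor of the leaf of $p$ unless another node is named. We call the elements of $A_p$ \emph{active}. By Lemma~\ref{lem:nested}, \emph{if a set contains $c$ active positions, they are its $c$ earliest positions.}

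The \emph{position} of a proper ancestor $u$ is $\pos(u)=p+\sd(u)$. For $j\ge p$, let $C(j)$ be the number of active positions in $[p..j)$, so that $C(\pos(u))=\nd(u)$. We support two queries:
\begin{itemize}
\item \emph{rank}: given $q\in[p{+}1..n]$, compute $C(q)$;
\item \emph{select}: given $d\in[0..D)$, compute the position of the ancestor of depth $d$.
\end{itemize}
These suffice. The shape gives the leaf and $D$ from $\ISA[p]$. The locus is the ancestor of depth $C(p+\ell)$. Its string depth is $n-p$ if it is the leaf, and is given by select otherwise.

\subparagraph{Marks and frames.}
A \emph{scale} is a power of two $m\ge1$, and we put $Z_m=16m^4$. A node is \emph{$m$-sampled} if its depth is a positive multiple of $m$ and it has a descendant $m$ levels below. The $m$-edge paths leading to such descendants are edge-disjoint, so at most $2n/m$ nodes are $m$-sampled. The \emph{$m$-marks} are the root and all ancestors whose depth is a multiple of $m$ not exceeding $D-m$. Consecutive $m$-marks are $m$ levels apart, and all except the root are $m$-sampled.

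An \emph{$m$-frame} is a nonempty range $[a..b)$ with $a\ge p$ for which $C(a)$ and $C(b)$ are known and each of $a$ and $b$ has one of two labels:
\begin{itemize}
\item \emph{marked}: it is the position of an $m$-mark;
\item \emph{aligned}: it is a multiple of $Z_m$ greater than $p$.
\end{itemize}
An $m$-frame is also a frame of every smaller scale. Its \emph{inner marks} are the $m$-marks with positions in $[a..b)$, excluding the mark at $a$ if $a$ is marked. They can be recognized by their depths, which lie in $[C(a)..C(b))$, and the root is never among them. A frame without inner marks is \emph{tight}. \emph{A tight $m$-frame has fewer than $2m$ active positions}, since otherwise the multiple of $m$ in $[C(a){+}1..C(a){+}m]$ would be the depth of an inner mark.

We always maintain a frame that contains the query, meaning $a\le q<b$ for rank and $C(a)\le d<C(b)$ for select. To \emph{split} the frame at a position $j\in[a..b)$ with known $C(j)$ is to replace it by whichever of $[a..j)$ and $[j..b)$ contains the query, giving $j$ the appropriate label. Splitting a tight frame at an aligned position $j>a$ leaves it tight.

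Let $v$ be a node of depth at least $m$, let $U$ be the set of its $m$ nearest proper ancestors, and let $u$ be the highest of them. The \emph{$m$-record} of $v$ consists of the numbers
\begin{align*}
\gap_m(v)&=\min\{\sd(v)-\sd(u),\ Z_m+1\},\\
\up_m(v)&=|\{w\in U\colon \sd(w)<\sd(u)+Z_m\}|,\\
\down_m(v)&=|\{w\in U\colon \sd(w)\ge\sd(v)-Z_m\}|.
\end{align*}
It takes $\Oh(\log 2m)$ bits and is computed by binary search in $\Oh(\log 2m)$ time. Note that it does not depend on $p$.

The \emph{core} of an $m$-frame $[a..b)$ is the range $[x..y)$, where $x=a+Z_m$ if $a$ is marked and $x=a$ otherwise, and $y=b-Z_m$ if $b$ is marked and $y=b$ otherwise. At scale $m$, the \emph{hull} of a range is the union of the $Z_m$-blocks that intersect it.

\begin{lemma}\label{lem:core}
Let $[a..b)$ be an $m$-frame with a nonempty core $[x..y)$.
\begin{enumerate}
\item The hull of the core is contained in $[a..b)$.
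\item If $a$ is marked, the next $m$-mark $w$ exists, and $\pos(w)\ge x$, then $C(x)=C(a)+\up_m(w)$.
\item If $b$ is marked, $b=\pos(v)$, and the $m$-mark preceding $v$ has position less than $y$, then $C(y)=C(b)-\down_m(v)$.
\end{enumerate}
In a tight frame, the conditions on the positions in (2) and (3) hold automatically.
\end{lemma}
\begin{proof}
Each end of the core is either a block boundary or at distance $Z_m$ from the corresponding end of the frame, which gives (1). In (2), all active positions in $[a..x)$ belong to the $m$ nearest proper ancestors of $w$, and $\up_m(w)$ counts exactly these positions. Likewise, in (3), $\down_m(v)$ counts the active positions in $[y..b)$. In a tight frame, $\pos(w)\ge b$ and the mark preceding $v$ has position at most $a$.
\end{proof}

\subparagraph{Parameters.}
Let $f\ge2$ be the largest power of two not exceeding $\log^{1/10}n$, and put
\[
k=f^2,\qquad K=f^{60}=\Theta(\log^6 n),\qquad L=4Z_K.
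\]
Then $\log L=\Oh(\log\log n)$ and $Z_k=\Oh(\log^{4/5}n)$. We call a structure \emph{small} if it takes $\Oh(n/\sqrt f)$ bits and is built in $\Oh(n)$ time. Lookup tables are small, and so is everything in Sections~\ref{sec:paths} and~\ref{sec:ranges}.

For each of the $\Oh(1)$ scales $k,kf,kf^2,\ldots,K$, we store by Lemma~\ref{lem:bits} a bit array that marks the preorder numbers of the sampled nodes. These arrays are small and let us reach the data attached to a sampled node in $\Oh(1)$ time. We store the $k$-records of all $k$-sampled nodes and the $K$-records of all $K$-sampled nodes, which is also a small structure.

\section{Reduction to Short Paths}
\label{sec:paths}

The first step finds a tight $K$-frame. With Section~\ref{sec:tradeoff} in mind, we describe it for any scale $M\ge K$. It combines jump pointers, as used for level ancestors~\cite{BFC2}, with a sampled version of the search in nested sets from~\cite[Sect.~4]{GLN}.

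\begin{lemma}\label{lem:coarse}
For any scale $M\ge K$, one can build in $\Oh(n)$ time a structure of $\Oh((n/M)\log^3n+\log n)$ bits that finds a tight $M$-frame containing the query using $\Oh(1)$ time and $\Oh(1)$ accesses to the data of $M$-sampled nodes.
\end{lemma}
\begin{proof}
Every $M$-sampled node stores its string depth. Let $n'$ be the least multiple of $Z_M$ greater than $n$, so that $C(n')=D$. The positions of the $M$-marks cut $[p..n')$ into tight frames, and for a select query the right one is determined by $d$. Consider a rank query, and put $\ell=q-p$. Let $v$ be the lowest $M$-mark. If $\sd(v)\le\ell$, we return $[\pos(v)..n')$. Otherwise, it suffices to estimate $C(q)$ with error at most $2M$, since then only $\Oh(1)$ marks have to be compared with $\ell$.

For a scale $h\ge M$, let $v_h$ be the lowest $h$-mark. Its depth is $h\cdot\max\{0,\lfloor D/h\rfloor-1\}$. Since $\nd(v)$ determines $\lfloor D/M\rfloor$, the nodes $v_h$ depend only on $v$. We store in $v$ a fusion tree on their $\Oh(\log n)$ string depths, with pointers to the structures described next. This gives the scale $h$ with $\sd(v_{2h})\le\ell<\sd(v_h)$. The node $v_h$ is $h$-sampled. It is at most $2h$ levels below $v_{2h}$, because $\nd(v_h)\le D-h$, $\nd(v_{2h})>D-4h$, and both depths are multiples of $h$.

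We need some tables that are shared by all nodes. Call a range $J\subseteq[0..n)$ \emph{dyadic} if it is a $2^e$-block with $2^e\ge M$. For each dyadic $J$, each power of two $\lambda\le|J|$, and each multiple $j$ of $M$ in $J$, we store the number $R_{J,\lambda}(j)$ of positions less than $j$ among the $\lambda$ earliest positions of $J$.

Now fix a scale $h\ge M$ and an $h$-sampled node $w$. Let $u$ be the ancestor of $w$ that is $2h$ levels above it, or the root if there is none. Choose a leaf below $w$, let $p^*$ be its position, and let $C^*$ be the function $C$ for $p^*$. Put $\alpha=p^*+\sd(u)$ and $\beta=p^*+\sd(w)$. Decompose the union of the $M$-blocks contained in $[\alpha..\beta)$ into $\Oh(\log n)$ dyadic ranges. We store $p^*$, $\alpha$, $\beta$, $\nd(u)$, $\nd(w)$, and a fusion tree on the endpoints of these ranges. For each range $J$, let $\lambda$ be the smallest power of two with $\lambda\ge|A_{p^*}\cap J|$. We store a pointer to $R=R_{J,\lambda}$ and an array $E$ with $E[i]=C^*(j_i)$, where $j_i$ is the first multiple of $M$ in $J$ with $R(j_i)\ge iM$, for all $i$ such that $j_i$ exists. The ranges contain at most $2h$ elements of $A_{p^*}$ in total, so all these data take $\Oh(\log n+h/M)$ words.

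To answer the query, take $w=v_h$ and $q^*=p^*+\ell\in[\alpha..\beta)$. Then $C(q)=C^*(q^*)$, since both count the ancestors of $w$ of string depth less than $\ell$. If $q^*$ lies in none of the dyadic ranges, it is within distance $M$ of $\alpha$ or $\beta$, and $\nd(u)$ or $\nd(w)$, respectively, is a good estimate. Otherwise, let $q^*\in J$, let $j$ be the start of the $M$-block of $q^*$, and let $i=\lfloor R(j)/M\rfloor$. Then $j_i\le j$ and $R(j)-R(j_i)<M$. The set $A_{p^*}\cap J$ is contained in the $\lambda$ earliest positions of $J$, so $C^*(j)-C^*(j_i)<M$. Hence $0\le C^*(q^*)-E[i]<2M$.

The shared tables take $\Oh((n/M)\log^2n)$ words. The data of the nodes take $\sum_h(2n/h)\cdot\Oh(\log n+h/M)=\Oh((n/M)\log n)$ words. For the construction, one pass in the order of $\pi$ sorts every $M$-block by $\pi$. The $\lambda$th smallest value of $\pi$ in $J$ is found by binary search on the value, each step of which searches every $M$-block of $J$. Thus each $R_{J,\lambda}$ is computed in $\Oh(\log^2n)$ time per entry. The sampled nodes of each scale are filtered from those of the previous scale, and each word of their data is computed in $\Oh(\log n)$ time by binary search. The total is $\Oh(n+(n/M)\log^4n)=\Oh(n)$.
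\end{proof}

For $M=K$ this structure is small.

\section{Reduction to Short Ranges}
\label{sec:ranges}

A tight $K$-frame has few active positions, but it may be very long. In three steps, we either answer the query or obtain a tight $k$-frame of length at most $4Z_k$.

We say that a range is \emph{resolved} if in $\Oh(1)$ time we can count its active positions to the left of any given position and find its $i$th leftmost active position. The first and third steps use the following fact.

\begin{lemma}\label{lem:long}
Suppose that a tight $m$-frame $[a..b)$ is longer than $4Z_m$, its core $[x..y)$ is resolved, and $C(y)$ is known. Then in $\Oh(1)$ time we can answer the query or find a tight $m$-frame shorter than $2Z_m$ that contains it.
\end{lemma}
\begin{proof}
We can compute $C(j)$ for every $j\in[x..y]$. Let $a'$ and $b'$ be the first and last multiples of $Z_m$ in $[x..y]$. Split at those of them that lie strictly inside the current frame. If the result is $[a'..b')$, the query lies in the core and is answered directly. Otherwise the result is $[a..a')$ or $[b'..b)$, and both are shorter than $2Z_m$.
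\end{proof}

\subparagraph{\boldmath A tight $K$-frame of length at most $L$.}
We use overlapping ranges as in the sparse table of~\cite{BFC1}. For every range $I\subseteq[0..n')$ formed by $2^e$ consecutive $Z_K$-blocks, $e\ge0$, we list the $2K$ earliest positions of $I$. We build fusion trees on these positions and on their $\pi$-values. For all $c,i\le2K$, we also store how many of the $i$ leftmost listed positions are among the $c$ earliest ones, and which of the $c$ earliest positions is the $i$th leftmost.

If $I$ has at most $2K$ active positions, their number $c$ equals the number of listed $\pi$-values below $p+D$, and so $I$ is resolved. The lists for $e=0$ are built in one pass in the order of $\pi$, and the others by merging. All the data take $\Oh((n/Z_K)K^2\log n)$ words and are built in $\Oh(n)$ time, so the structure is small.

Suppose that our tight $K$-frame is longer than $L$. By Lemma~\ref{lem:core}, the hull of its core lies inside the frame and thus has fewer than $2K$ active positions. The hull is the union of two stored ranges, possibly overlapping, and both are resolved. Hence the core is resolved. The value $C(y)$ equals $C(b)$ or is given by Lemma~\ref{lem:core}(3), and we apply Lemma~\ref{lem:long}.

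\subparagraph{\boldmath A tight $k$-frame of length at most $L$.}
For $h=K/f,K/f^2,\ldots,k$, every $h$-sampled node stores, modulo $L$, the string depths of itself and of its ancestors $h,2h,\ldots,(2f-1)h$ levels above it, as far as they exist. This takes $\Oh(f\log L)$ bits per node and $\Oh((n/k)f\log L)=\Oh(n\log\log n/f)$ bits in total, so the structure is small.

We process these $\Oh(1)$ scales in decreasing order. A tight $fh$-frame $[a..b)$ has fewer than $2fh$ active positions. Viewed as an $h$-frame, it therefore has at most $2f$ inner marks. If it has any, the lowest one stores the residues of all of them. As $b-a\le L$, an inner mark with residue $\rho$ has position $a+((p+\rho-a)\bmod L)$. The residues, the number of inner marks, $(p-a)\bmod L$, and $q-a$ occupy $o(\log n)$ bits, so a lookup table finds the place of $q$ among the inner marks. For select, the place is determined by $d$. Splitting at the at most two inner marks adjacent to this place gives a tight $h$-frame.

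\subparagraph{\boldmath A tight $k$-frame of length at most $4Z_k$.}
At scale $k$ we cannot afford to store values of $\pi$, so we cannot compare them with $p+D$. The number of active positions in a range serves as a substitute.

\begin{lemma}\label{lem:local}
There is a small structure that resolves any range of length at most $L$ in $[0..n')$ whose hull at scale $k$ has at most $2k$ active positions, provided that the number $c$ of active positions in the range is given.
\end{lemma}
\begin{proof}
Call the ranges $[2iL..2(i{+}2)L)$ \emph{superblocks}. One pass in the order of $\pi$ gives every position its rank by $\pi$ in each superblock containing it. In each superblock, for every range formed by $2^e$ consecutive $Z_k$-blocks, we list its $2k$ earliest positions by their offsets and ranks in the superblock. The lists are built by merging and take $\Oh((n/Z_k)\,k\log^2L)$ bits, so they are small.

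The hull has length at most $2L$. It therefore lies in one superblock and is the union of two of its listed ranges. Each of the two has at most $2k$ active positions, so all of them are listed. The active positions of the given range are thus the $c$ listed positions of smallest rank in it. The two lists and the remaining arguments, taken relative to the superblock, occupy $\Oh(k\log L)=o(\log n)$ bits, and a lookup table gives the answers.
\end{proof}

Lemma~\ref{lem:core}(2) gives no information below the lowest $k$-mark. For this case, let $\theta_p$ be the smallest nonnegative multiple of $Z_k$ such that $A_p$ has at most $2k$ elements greater than or equal to $\theta_p$, and let $\nu_p$ be the number of these elements. The sets $A_p$ are nested, so $\theta_p$ is nondecreasing in $p$, and $\nu_p$ is nondecreasing while $\theta_p$ stays fixed. Since $\nu_p\le2k<Z_k$, the sum $\theta_p+\nu_p$ determines both numbers and is nondecreasing. It takes $\Oh(nk/Z_k)$ distinct values, all of them $\Oh(n)$. We compute the sequence in $\Oh(n)$ time by inserting the positions in the order of $\pi$ and keeping a counter for each $Z_k$-block. We store it in two bit arrays, one marking the values and one marking the indexes $p$ at which a new value starts. By Lemma~\ref{lem:bits}, they are small and give $\theta_p$ and $\nu_p$ in $\Oh(1)$ time.

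Let $[a..b)$ be our tight $k$-frame. If $a<\theta_p<b$, we split it at $\theta_p$, using $C(\theta_p)=D-\nu_p$. If the frame now has length at most $4Z_k$, we are done. Otherwise there are two cases.

If $a\ge\theta_p$, the hull of the whole frame has at most $2k$ active positions. Lemma~\ref{lem:local} with $c=C(b)-C(a)$ resolves the frame and answers the query.

If $b\le\theta_p$, then $a<\theta_p-Z_k$, so $D-C(a)>2k$ by the minimality of $\theta_p$. Hence, if $a$ is marked, the next $k$-mark exists. By Lemma~\ref{lem:core}, we know $C(x)$ and $C(y)$ for the core $[x..y)$, and the hull of the core has fewer than $2k$ active positions. Lemma~\ref{lem:local} resolves the core, and we apply Lemma~\ref{lem:long}.

\section{Queries in Short Ranges}
\label{sec:tiny}

We now have a tight $k$-frame of length at most $4Z_k$. Let $\tau<k$ be a scale; Theorem~\ref{thm:main} uses $\tau=1$. We will obtain a tight $\tau$-frame by passing through all scales from $k/2$ down to $\tau$. The data for all these scales fit in $o(\log n)$ bits, so the whole passage becomes one table lookup. We need a simple form of the range top-$\kappa$ encoding of Gawrychowski and Nicholson, whose proof we recall.

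\begin{lemma}[see \cite{GN}]\label{lem:topk}
A sequence of $N$ distinct numbers can be encoded in $(\kappa+1)N$ bits from which one can find in polynomial time, for any range and any $c\le\kappa$, the indexes of the $c$ smallest numbers in the range.
\end{lemma}
\begin{proof}
Scan the sequence from left to right. An element is \emph{alive} while fewer than $\kappa$ smaller elements have followed it. For each new element, write in unary the number of alive elements larger than it. Each element is counted at most $\kappa$ times, which gives the size bound. A decoder can replay the scan and maintain the alive elements in sorted order. When it reaches the end of the range, the $c$ smallest elements of the range are alive, so they are the $c$ smallest alive elements in it.
\end{proof}

\subparagraph{The string code.}
Call the ranges $[4iZ_k..4(i{+}2)Z_k)$ \emph{windows}; our frame lies in one of them. For a scale $m$ with $\tau\le m<k$, the \emph{$m$-candidates} of a window are the $4m$ earliest positions of each of its $Z_m$-blocks. For every such $m$, the \emph{string code} of the window contains the offsets of the candidates in their blocks. It also contains the encoding of Lemma~\ref{lem:topk}, with $\kappa=4m$, of their $\pi$-values taken from left to right.

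Scale $m$ costs $\Oh(m^2)$ bits per block of length $16m^4$. Summing over the scales, a string code has $\Oh(Z_k/\tau^2)$ bits, and all codes together have $\Oh(n/\tau^2)$ bits. A code depends only on the relative order of the $\pi$-values in its window. These orders are computed in one pass, and each occupies $\Oh(Z_k\log Z_k)=o(\log n)$ bits. Hence a lookup table produces all codes in $\Oh(n)$ time.

\subparagraph{The tree code.}
Remove the two parentheses of the root from the parenthesis sequence of $T$ and cut the rest into \emph{chunks} of $k$ parentheses. A chunk describes a walk along at most $k$ edges. Its \emph{fragment} is the subtree formed by the visited nodes and the $3k$ nearest proper ancestors of the highest visited node (or all of them, if there are fewer). A fragment has at most $4k+1$ nodes.

The \emph{tree code} of the chunk starts with the number of added ancestors and the depth of the highest visited node modulo $k$. Together with the chunk itself, this determines the shape of the fragment and all its depths modulo $k$. Then, for every scale $m$ with $\tau\le m<k$, the code lists in preorder the $m$-records of all nodes of the fragment whose depth is a multiple of $m$ and that have a descendant $m$ levels below \emph{in the fragment}. The root of $T$ receives a dummy record. A decoder can thus tell to which node each record belongs.

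By the edge-disjointness argument of Section~\ref{sec:prelim}, there are $\Oh(k/m)$ records of scale $m$. The length of a tree code is therefore
\[
\Oh\Bigl(\log k+\sum_{m}\frac{k}{m}\log 2m\Bigr)=\Oh\Bigl(\frac{k}{\tau}\log 2\tau\Bigr),
\]
and all codes together have $\Oh((n/\tau)\log2\tau)$ bits. The nodes of scale $2m$ are filtered from those of scale $m$, and each record takes $\Oh(\log2m)$ time, so one code is built in $\Oh(k)$ time. The total time is $\Oh(n)$. Codes of each kind are padded to a common length and stored in an array.

\begin{lemma}\label{lem:decode}
Using these codes and a lookup table, one can turn in $\Oh(1)$ time a tight $k$-frame of length at most $4Z_k$ into a tight $\tau$-frame that contains the query.
\end{lemma}
\begin{proof}
Let $[a_0..b_0)$ be the given frame. Take the string code of a window containing it. Let $z$ be the ancestor of depth $\min\{D,C(b_0)+k\}$, and take the tree code of the chunk containing the opening parenthesis of $z$.

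Consider an ancestor whose depth is a positive number $i\in[C(a_0)..C(b_0)]$. It is fewer than $3k$ levels above $z$, so it belongs to the fragment. For $m<k$, it is an $m$-mark iff $m$ divides $i$ and $i\le\nd(z)-m$. Indeed, this is the definition if $z$ is the leaf, and otherwise both $i\le\nd(z)-m$ and $i\le D-m$ hold. Hence the tree code contains the records of all non-root marks with depths in this range, at all scales from $\tau$ to $k/2$.

We first describe a slow procedure. Suppose that we have a tight $2m$-frame, where $\tau\le m<k$. It has fewer than $4m$ active positions. We view it as an $m$-frame $[a..b)$ and repeat the following while it has inner marks: take the highest inner mark $w$, compute $\pos(w)$, and split there. The result is a tight $m$-frame, and we continue with the next scale.

It remains to compute $\pos(w)$. If $a$ is marked, then its mark is exactly $m$ levels above $w$, by the choice of $w$. If $b$ is marked, say $b=\pos(v)$, we claim that $v$ is exactly $m$ levels below $w$. A split that moves the right end leaves no inner marks, so $b$ is still the right end of the tight $2m$-frame, and $v$ is a $2m$-mark. If $w$ were at least $2m$ levels above $v$, then the node $2m$ levels above $v$ would be an inner mark of that tight $2m$-frame. This proves the claim. There are three cases.
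\begin{enumerate}
\item If $a$ is marked and $\gap_m(w)\le Z_m$, then $\pos(w)=a+\gap_m(w)$.
\item If $b$ is marked and $\gap_m(v)\le Z_m$, then $\pos(w)=b-\gap_m(v)$.
\item Otherwise $\pos(w)$ lies in the core $[x..y)$. By Lemma~\ref{lem:core}, the records of $w$ and $v$ give $C(x)$ and $C(y)$ at the marked ends; at an aligned end the value is already known. Every $Z_m$-block that meets the core lies inside the frame, so it has fewer than $4m$ active positions, and all of them are $m$-candidates. Thus the active positions of the core are its $C(y)-C(x)<4m$ earliest $m$-candidates, and the string code determines them by Lemma~\ref{lem:topk}. Among them, $\pos(w)$ is the $(\nd(w)-C(x)+1)$th leftmost.
\end{enumerate}

The procedure reads only the two codes, the chunk, the offset of $z$ in the chunk, the labels of the ends, and the numbers $a_0$, $b_0$, $C(a_0)$, $C(b_0)$, and $q$ or $d$. Positions can be taken relative to the window and depths relative to $z$. The input then has $\Oh(Z_k)=o(\log n)$ bits, and the procedure runs in polylogarithmic time, so it can be tabulated.
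\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We store the shape, the small structures, and the codes for $\tau=1$. They take $\Oh(n)$ bits and are built in $\Oh(n)$ time; the permutation $\pi$ is then discarded. In $\Oh(1)$ time, a query is either answered or reduced to a tight $1$-frame $[a..b)$. Every proper ancestor is a $1$-mark, so no position of this frame other than $a$ is active. The answer to a select query is therefore $a$. The answer to a rank query is $C(a)$ if $q=a$, and $C(b)$ otherwise.
\end{proof}

\section{Trading Bits for Probes}
\label{sec:tradeoff}

A tight $m$-frame leaves at most $2m$ possible values for $C(q)$. Binary search on the string depths of the corresponding ancestors finds the right one with $\Oh(\log2m)$ probes. The upper bound follows by stopping at a suitable scale.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(a)]
If $t\le\sqrt f$, let $\tau$ be the smallest power of two with $\tau\ge t^2$. Then $\tau\le f<k$. The small structures and the codes take $\Oh(n/\sqrt f+(n/\tau)\log2\tau)=\Oh(n/t)$ bits. They answer the query or give a tight $\tau$-frame in $\Oh(1)$ time, and binary search finishes the query.

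If $t>\sqrt f$, we use only Lemma~\ref{lem:coarse}, with $M$ the smallest power of two that is at least $tK$. The space is $\Oh(n/t+\log n)$ bits, and $\log M=\Oh(\log t)$ because $K<t^{120}$. To reach the data of $M$-sampled nodes, we store their preorder numbers in a sorted array and keep a pointer into it for every $M$-block of preorder numbers. This takes $\Oh(n/M+1)$ words, and an access takes $\Oh(\log M)$ time. Fusion trees can be replaced by binary search, since $\log\log n=\Oh(\log t)$. Binary search in the resulting tight $M$-frame finishes the query.
\end{proof}

For the lower bound, we use the usual counting argument for indexes with probes (see, e.g.,~\cite{GOR}). It needs a family of strings in which one locus reveals much more than one probe. We write $\SA$, $\LCP$, $\PLCP$, and $\BWT$ for the suffix array, the LCP array, the permuted LCP array $\PLCP[p]=\LCP[\ISA[p]]$, and the Burrows--Wheeler transform.

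\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b)]
Put $\mu=2\cdot3^r$. A \emph{gadget} has a parameter $\xi\in[0..\mu]$ and uses the letters $\mathtt a$, $\mathtt b_1,\ldots,\mathtt b_\mu$, $\mathtt c_1,\ldots,\mathtt c_{2\mu+1}$, and $\#_1,\ldots,\#_{2\mu+1}$, where every $\#_d$ is smaller than every $\mathtt c_j$. For $i\in[1..\mu]$, let $d_i=i$ if $i\le\xi$, and $d_i=\mu+i$ otherwise. The gadget is the concatenation of the strings
\[
X_d=y_d\,\mathtt c_1\mathtt c_2\cdots\mathtt c_d\,\#_d,\qquad d=1,\ldots,2\mu+1.
\]
Here $y_{2\mu+1}=\mathtt a$ and, for each $i\in[1..\mu]$, we have $y_{d_i}=\mathtt a$, while the other one of $y_i$ and $y_{\mu+i}$ equals $\mathtt b_i$. The length of a gadget is $(2\mu+1)(\mu+3)\le7\mu^2=28\cdot9^r$. We concatenate $G=\lfloor(n-1)/(28\cdot9^r)\rfloor$ gadgets over disjoint alphabets, pad with fresh distinct letters, and append $\$$. Varying the parameters gives $(\mu+1)^G$ strings of length $n$.

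All these strings have the same shape of the suffix tree. Indeed, each $\#_d$ occurs only once, so the subtrees of suffixes that start with a letter $\mathtt c_j$ or $\#_d$ do not depend on the parameters. Each $\mathtt b_i$ gives a single leaf. Since $d_1<\cdots<d_\mu<2\mu+1$, the suffixes that start with $\mathtt a$ form a path $u_1,\ldots,u_\mu$ with $\sd(u_i)=d_i+1$. The first child of $u_i$ is the leaf for the start of $X_{d_i}$. Its second child is $u_{i+1}$ or, for $i=\mu$, the leaf for the start of $X_{2\mu+1}$.

Every fixed probe has at most three possible answers in this family. The only suffixes whose ranks vary are those at the starts of $X_i$ and $X_{\mu+i}$, for $i\in[1..\mu]$, and these two exchange their leaves according to $d_i$. The only internal nodes whose strings vary are the $u_i$. Consequently, a letter of $s$, an entry of $\SA$, $\ISA$, $\LCP$, or $\BWT$, a string depth, or a suffix link depends on at most one number $d_i$ of one gadget, which has two possible values. An entry of $\PLCP$ depends on at most one pair $(d_{i-1},d_i)$, which has three possible values.

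For each gadget, ask the query in which $p$ is the start of $X_{2\mu+1}$ and $\ell=\mu+2$. The numbers $p$ and $\ISA[p]$ are the same throughout the family. The locus is $u_{\xi+1}$ if $\xi<\mu$, and the leaf of $p$ if $\xi=\mu$, so the $G$ answers determine the string. For a fixed index, the query algorithm is a decision tree of depth at most $r$ and degree at most three, so each query has at most $3^r$ outcomes. If all indexes have at most $S$ bits, then
\[
2^{S+1}\cdot3^{rG}\ge(\mu+1)^G\ge2^G\cdot3^{rG},
\]
and hence $S\ge G-1$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The data structure of Theorem~\ref{thm:main} is asymptotically optimal, but its constants are large and we have not tried to reduce them. Its construction uses $\Oh(n)$ words of working space. Can it be built in linear time from a compact suffix tree using only $\Oh(n)$ additional bits?

The lower bound of Theorem~\ref{thm:tradeoff} has two limitations. It uses a large alphabet, and it does not allow rank queries on the Burrows--Wheeler transform as probes. We do not know whether $o(n)$ additional bits and a constant number of operations suffice when such queries are available. The exact base of the exponent in the trade-off also remains open.

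\end{document}
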